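\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\fall}{fall}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[The contact process on an inhomogeneous line]{The critical rate of the contact process on an inhomogeneous line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the critical rate of the contact process on $\Z$ with arbitrary recovery and transmission rates, assumed only to be bounded away from zero and infinity. It describes exactly when the removal of a single edge changes the critical rate. We also show that the critical rate is unaffected by altering the rates on a set of density zero or by adding finitely many edges. In particular, the Pemantle--Stacey conjecture holds for the weighted line.
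\end{abstract}

\maketitle

\section{Introduction}

This paper studies which changes of the medium can move the critical rate of the contact process in one dimension.

We identify the edge $\{x,x+1\}$ of $\Z$ with the point $x+\frac12$. Fix $K\ge1$. An \emph{environment} is a family $\omega=(\omega_z)_{z\in\frac12\Z}$ of numbers in $[1/K,K]$. No regularity or randomness is assumed. The \emph{contact process} with rate $\lambda>0$ in $\omega$ is the Markov process on subsets of $\Z$ with generator
\[
\mathcal L_\lambda f(\xi)=\sum_{x\in\xi}\Big[\omega_x\big(f(\xi\setminus\{x\})-f(\xi)\big)+\lambda\sum_{y=x\pm1}\omega_{(x+y)/2}\big(f(\xi\cup\{y\})-f(\xi)\big)\Big].
\]
The same definition applies to any graph with weights on its vertices and edges. See \cite{L99} for background.

We use the \emph{graphical construction}. Each site $x$ carries a Poisson process of recovery marks with rate $\omega_x$, and each edge $z$ carries, in each direction, a Poisson process of arrows with rate $\lambda\omega_z$. These processes are independent, and we call all their points \emph{marks}. An \emph{infection path} moves forward in time, may jump along arrows, and avoids recovery marks. We write $(x,s)\to(y,t)$ if such a path joins the two points, and similarly for sets. The construction is monotone in the rates. Its law is invariant under reversing time together with all arrows. Events that are favoured by adding arrows and deleting recovery marks are positively correlated (the FKG inequality).

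The process \emph{survives} if, started from one site, it has positive probability of never becoming empty. Let $\lambda_c(\omega)$ be the infimum of the rates at which it survives. Let $\lambda_c^-(\omega)$ and $\lambda_c^+(\omega)$ be the critical rates of the two half-lines that remain when the edge $\{0,1\}$ is removed. By comparison with homogeneous processes, all three lie in a compact subset of $(0,\infty)$ that depends only on $K$.

\begin{conjecture}[Pemantle and Stacey, \cite{PS01}]\label{conj}
Adding an edge between two vertices of a connected graph does not change its critical rate.
\end{conjecture}

Jung \cite{J05} established this for vertex-transitive graphs. Szab\'o and Valesin \cite{SV16} showed that connectedness is needed: they built a tree with critical rate $0$ which one edge separates into two trees with critical rates at least $\frac14$. Their example rests on a competition between the time for which a region retains the infection and the time needed to cross a region. We show that on the weighted line both times are governed by a single function.

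For a bounded open interval $J\subset\mathbb R$, let $T_J$ be the extinction time of the process restricted to the sites in $J$ and started fully infected. If the edges in $J$ form the path from $a$ to $b$, let
\[
R_J=\inf\{t:\{a\}\times[0,t]\to\{b\}\times[0,t]\}
\]
be the crossing time, with $R_J=0$ if $J$ contains no edge. Put
\[
U(J)=\log^+\E T_J,\qquad B(J)=\log^+\E R_J .
\]
For a continuous function $S$, let $\rise S(J)$ be the supremum of $S(y)-S(x)$ over $x\le y$ in $J$, and let $\fall S(J)$ be that of $S(x)-S(y)$. We write $\theta^z$ for the shift of the environment by $z$.

\begin{thm}\label{thm:pot}
To each $\lambda$ and $\omega$ one can associate a continuous function $S=S_{\lambda,\omega}$ on $\mathbb R$, with $S(0)=0$, such that the following hold for all $n\ge1$ and all integers $-n\le x\le y\le n$. The constants are uniform in $\omega$ and locally uniform in $\lambda$.
\begin{enumerate}
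\item[(a)] For every interval $J\subset(-n,n)$,
\[|U(J)-\rise S(J)|+|B(J)-\fall S(J)|\le Cn^{4/5}.\]
\item[(b)] For every $\ell\ge1$ there is a continuous function $\phi_\ell(\lambda,\omega)$, depending on $\omega$ only through $(\omega_z)_{0<z<\ell}$, such that
\[\Big|S(y)-S(x)-\sum_{z=x}^{y-1}\phi_\ell(\lambda,\theta^z\omega)\Big|\le C(n\ell^{-1/5}+\ell).\]
\item[(c)] For every $\eta>0$ there is $v>0$ such that $S'=S_{\lambda+\eta,\omega}$ satisfies
\[S'(y)-S'(x)\ge S(y)-S(x)+v(y-x)-C_\eta n^{4/5}.\]
\end{enumerate}
\end{thm}

We call $S$ the \emph{potential}. For $\gamma\ge0$, let $b_\gamma$ be the smallest $y\ge0$ with $\fall S([0,y])=\gamma$, and let $a_\gamma$ be the largest $x\le0$ with $\fall S([x,0])=\gamma$. They are infinite if there is no such point. Define
\[
M_+(\gamma)=\sup_{0\le y\le b_\gamma}S(y),\qquad M_-(\gamma)=\sup_{a_\gamma\le x\le0}(-S(x)),
\]
\[
\rho^\pm(\lambda)=\liminf_{\gamma\to\infty}\frac{M_\pm(\gamma)}\gamma,\qquad
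\rho(\lambda)=\liminf_{\gamma\to\infty}\frac{M_-(\gamma)+M_+(\gamma)}\gamma .
\]

\begin{thm}\label{thm:formula}
In every environment, $\rho(\lambda)<1$ for $\lambda<\lambda_c$ and $\rho(\lambda)>1$ for $\lambda>\lambda_c$. The same holds for $\rho^-$ and $\lambda_c^-$, and for $\rho^+$ and $\lambda_c^+$.
\end{thm}

The effect of the edge $\{0,1\}$ is therefore the difference between the lower limit of a sum and the lower limits of its terms. For an illustration, build the right half-line from consecutive stretches of lengths $1!,2!,5!,6!,9!,10!,\dots$ and the left one from stretches of lengths $3!,4!,7!,8!,\dots$. Let the recovery rate be low on the stretch of length $k!$ for odd $k$ and high for even $k$, and give all edges weight $1$. Between the two homogeneous critical rates one finds $\rho^\pm=0$ and $\rho=\infty$. This is the mechanism of \cite{SV16} with bounded rates.

Changes that keep the line connected behave very differently. Put
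\[
d(\omega,\tilde\omega)=\limsup_{n\to\infty}\frac1n\sum_{|z|\le n}|\omega_z-\tilde\omega_z| .
\]

\begin{thm}\label{thm:stable}
\begin{enumerate}
\item[(a)] The map $\omega\mapsto\lambda_c(\omega)$ is uniformly continuous with respect to $d$. In particular, changing the rates on a set of density zero does not change $\lambda_c$.
\item[(b)] Every connected weighted graph obtained from $(\Z,\omega)$ by adding, deleting or reweighting finitely many vertices and edges has critical rate $\lambda_c(\omega)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:erg}
Let $\omega$ be stationary and ergodic. There is a deterministic, continuous, strictly increasing function $\mu$ such that, for every $\lambda$, almost surely,
\[
\tfrac1nU((0,n))\to\max(\mu(\lambda),0),\qquad \tfrac1nB((0,n))\to\max(-\mu(\lambda),0).
\]
Almost surely $\lambda_c=\lambda_c^-=\lambda_c^+$ is the zero of $\mu$. This value is a continuous function of the ergodic law, for the topology of weak convergence.
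\end{cor}

Theorem \ref{thm:stable}(b) proves Conjecture \ref{conj} for the weighted line. The proofs use the planarity of space-time and the bounds on the rates, so they do not apply to general graphs or to the tree of \cite{SV16}. We also say nothing about the behaviour at $\lambda_c$ itself.

We close with some related work. Deterministic environments were studied by Madras, Schinazi and Schonmann \cite{MSS94}. They proved that sufficiently sparse defects in a homogeneous medium leave $\lambda_c$ unchanged, and that an inhomogeneous process may survive at its critical rate. Theorem \ref{thm:stable}(a) allows any background and any defect set of density zero. For random and periodic environments see Bramson, Durrett and Schonmann \cite{BDS91}, Liggett \cite{L92} and Newman and Volchan \cite{NV96}. Further constructions in the spirit of \cite{SV16} appear in \cite{BSV}.

The picture of a potential comes from the strong-disorder renormalization of Fisher \cite{F95}, which Hooyberghs, Igl\'oi and Vanderzande \cite{HIV03} applied heuristically to the contact process. Lemmas \ref{lem:merge} and \ref{lem:cut} are rigorous counterparts of their decimation rules, and the first is close to a product bound of Schapira and Valesin \cite{SchV17}. Lemma \ref{lem:power} is a Markovian analogue of \cite[Theorem 2.38]{G99}. Our construction of $S$ is modelled on truncated variation \cite{Lo11}. Talagrand's inequality was applied to the contact process by van den Berg \cite{vdB11}; we need a different discretization argument.

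\section{Notation and preliminary results}

Throughout, $\lambda$ lies in a fixed compact subinterval of $(0,\infty)$. The constants $c,C$ depend only on this interval and on $K$, and also on $\eta$ where $\eta$ is present. The word ``large'' has the same uniformity. Until Section \ref{sec:crit}, intervals are open and have endpoints in $\frac12\Z$. We write $U(x,y)$ for $U((x,y))$, and
\[\tau(J)=\E T_J,\qquad\kappa(J)=\E R_J.\]
The pair $(F,G)$ stands for either $(U,B)$ or $(B,U)$, and $F_\gamma=\max(F-\gamma,0)$. Both $U$ and $B$ are nondecreasing in $J$ and depend only on the environment in $J$. As $\lambda$ grows, $U$ increases and $B$ decreases.

A \emph{vertical crossing} of $J$ during $[s,t]$ is an infection path in $J$ defined on all of $[s,t]$. A \emph{horizontal crossing} is a path between the sites $a,b$ in the definition of $R_J$. By time reversal, its two directions are equally likely in any time window. It contains a \emph{sweep}, that is, a path in $J$ between the extreme sites of $J$. Since two infection paths cannot change order without meeting, we have:
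\begin{enumerate}
\item[(P)] If $\pi,\pi'$ are vertical crossings of $J$ during $[s,t]$, and $J$ is swept in both directions during $[s,t]$, then $(\pi(s),s)\to(\pi'(t),t)$ within $J$.
\end{enumerate}

For $X=T_J$ or $R_J$ we have $\P(X>s+t)\le\P(X>s)\P(X>t)$. Hence
\begin{equation}\label{eq:tails}
\P(X\le t)\le t/\E X,\qquad \P(X>t)\le2^{-\lfloor t/(2\E X)\rfloor}.
\end{equation}
Prescribing the marks gives the first bound below. The second holds because the edges must be crossed one at a time:
\begin{equation}\label{eq:apriori}
U(J),B(J)\le C|J|,\qquad \kappa(J)\ge c(|J|-1).
\end{equation}
Let $x\le z\le y$ be sites with $x<y$. A permanent source at $x$ infects $z$ by time $2\kappa(x,z)$ with probability at least $\frac12$. The strong Markov property and \eqref{eq:tails} give
\begin{equation}\label{eq:reach}
\P\big((z,0)\to\{y\}\times[0,t]\big)\le\frac{4\kappa(x,z)+2t}{\kappa(x,y)},
\end{equation}
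and the mirror image of this bound also holds.

We need four lemmas, all valid in an arbitrary environment.

\begin{lemma}\label{lem:glue}
Let $t>0$ and $0<p\le\frac14$. If $\P(T_J\le2t)+\P(R_J>t)\le p$, then $\tau(J)\ge t/(16p)$. If $\P(R_J\le2t)+\P(T_J>t)\le p$, then $\kappa(J)\ge t/(16p)$.
\end{lemma}

\begin{proof}
Suppose that for all $0\le k<n$ there is a vertical crossing during $[kt,(k+2)t]$ and there are sweeps in both directions during $[(k+1)t,(k+2)t]$. Then $T_J>nt$ by (P). So in the first case $\P(T_J\le nt)\le2np$.

A minimal horizontal crossing during $[0,nt]$ either contains a vertical crossing during some $[kt,(k+1)t]$, or takes place within some $[kt,(k+2)t]$. So in the second case $\P(R_J\le nt)\le np$. In both cases take $n=\lfloor1/(4p)\rfloor$.
\end{proof}

\begin{lemma}\label{lem:merge}
If $J_1,J_2$ are disjoint subintervals of $J$, then
\[F(J)\ge F(J_1)+F(J_2)-G(J)-C\log(2+F(J)).\]
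\end{lemma}

\begin{proof}
Take $F=U$ and assume, as we may, that $\tau_i=\tau(J_i)>1$. Let $t=C(2+U(J))e^{B(J)}$, with $C$ so large that $\P(R_J>t)\le1/(\tau_1\tau_2)$. By independence and \eqref{eq:tails}, $\P(T_J\le2t)\le4t^2/(\tau_1\tau_2)$. If $20t^2\le\tau_1\tau_2$, Lemma \ref{lem:glue} gives $\tau(J)\ge c\tau_1\tau_2/t$. Otherwise $\tau_1\tau_2/t\le\sqrt{20\tau_1\tau_2}\le5\tau(J)$.

The case $F=B$ is the same. Indeed, a horizontal crossing of $J$ contains horizontal crossings of $J_1$ and $J_2$, and these use disjoint sets of marks.
\end{proof}

\begin{lemma}\label{lem:power}
Let $F'$ denote $F$ at rate $\lambda+\eta$ if $F=U$, and at rate $\lambda-\eta$ if $F=B$. There is $\alpha=\alpha(\eta)>0$ such that, if $L\ge2$, $|J|\le L$ and $G(J)\le\gamma\le F(J)$, then
\[F'(J)-\gamma\ge(1+\alpha)(F(J)-\gamma)-C\log L.\]
\end{lemma}

\begin{proof}
Let $F=U$ and $t\ge1$. Put $u(A)=\E_A e^{-T/t}$, where $T$ is the extinction time on $J$ from the initial set $A$. Then $\mathcal L_\lambda u=u/t$ on nonempty sets, and $u(J)\le t/\tau(J)$ by \eqref{eq:tails}. With probability at least $c$, during $[0,1]$ a given site $x$ has a recovery mark and no outgoing arrow. By the FKG inequality, $u(A\cup\{x\})\ge cu(A)$.

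Thus a recovery multiplies $u$ by a factor $r\in[1,C]$, for which $r^{1+\alpha}-1\le(1+C\alpha)(r-1)$ when $\alpha\le1$. An infection multiplies $u$ by a factor $r\le1$, for which $r^{1+\alpha}-1\le r-1$. With $\lambda'=(1+C\alpha)\lambda$ we obtain
\[\mathcal L_{\lambda'}u^{1+\alpha}\le(1+C\alpha)u^{1+\alpha}/t.\]
Choose $\alpha$ so that $\lambda'\le\lambda+\eta$. Optional stopping gives
\begin{equation}\label{eq:power}
\P_{\lambda+\eta}(T_J\le t)\le C\big(t/\tau(J)\big)^{1+\alpha}.
\end{equation}
Now let $t=CLe^\gamma$, with $C$ so large that $\P_{\lambda+\eta}(R_J>t)\le e^{-2U(J)}$; this is possible by \eqref{eq:tails} and \eqref{eq:apriori}. If $\tau(J)\le C't$, the claim follows from monotonicity. Otherwise it follows from Lemma \ref{lem:glue} and \eqref{eq:power} at time $2t$.

For $F=B$, keep $a$ permanently infected and let $u(A)=\E_Ae^{-R/t}$, where $R$ is the time at which $b$ is infected. If $y$ is adjacent to an infected site, then $u(A\cup\{y\})\le u(A)+u(\{y\})\le Cu(A)$, by additivity and the Markov property. So now infections have $r\in[1,C]$ and recoveries have $r\le1$. With $\lambda'=\lambda/(1+C\alpha)$ we get $\mathcal L_{\lambda'}u^{1+\alpha}\le u^{1+\alpha}/t$, and the rest is unchanged.
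\end{proof}

A point $z\in\frac12\Z$ is a \emph{$\gamma$-cut for $F$ with error $e$} if
\[
F_\gamma(x,y)\le F_\gamma(x,z)+F_\gamma(z,y)+e\qquad\text{for all }x<z<y.
\]
A $\gamma'$-cut with error $e$ is a $\gamma$-cut with error $e+2|\gamma-\gamma'|$.

\begin{lemma}\label{lem:cut}
If $L\ge2$, $|J|\le L$ and $G(J)\ge\gamma>0$, then $J$ contains a $\gamma$-cut for $F$ with error $C\log^2L$. Moreover, every point is a $0$-cut for $F$ with error $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: cuts for $B$.} Let $t=e^\gamma\ge1$, and suppose that a site $z$ satisfies
\begin{equation}\label{eq:active}
\P((z,0)\to(z,s))\ge q\qquad\text{for all }s\le t.
\end{equation}
We claim that $z$ is a $\gamma$-cut for $B$ with error $\log(64/q)$. It suffices to consider sites $x<z<y$. Put $\kappa_1=\kappa(x,z)$ and $\kappa_2=\kappa(z,y)$. By symmetry assume $\kappa_2\le\kappa_1$, and let $s=2\max(\kappa_2,t)$.

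A source at $y$ infects $z$ by time $s$ with probability at least $\frac12$. The probability that $\{y\}\times[0,u]\to\{z\}\times[u-t,u]$ is nondecreasing in $u$, so at $u=s$ it is at least $t/(4s)$. By the strong Markov property and \eqref{eq:active}, $\P(\{y\}\times[0,s]\to(z,s))\ge qt/(4s)$. Reversing time and using \eqref{eq:reach},
\[\kappa(x,y)\le64\max(\kappa_1,t)\max(\kappa_2,t)/(qt),\]
which is the claim.

If $U(J)\ge\gamma>0$, then $\P(T_J>t/2)\ge\frac12$. So from some site $z\in J$ the process on $J$ survives until time $t/2$ with probability at least $1/(2L)$. For each $s\le t$ there is then a site $y$ with $\P((z,0)\to(y,s/2))\ge1/(2L^2)$. Time reversal and independence give \eqref{eq:active} with $q=1/(4L^4)$. This proves the first assertion for $F=B$, with error $e_0=C\log L$.

\emph{Step 2: a criterion for cuts for $U$.} Let $t=e^\gamma\ge1$, and suppose that an edge $d=m+\frac12$ satisfies
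\begin{equation}\label{eq:seal}
\P\big((d,\infty)\times\{0\}\not\to(-\infty,d)\times\{s\}\big)\ge q\qquad\text{for all }s\in[t/2,t].
\end{equation}
We claim that $d$ is a $\gamma$-cut for $U$ with error $\log(C/q)$. Let $J_1=(x,d)$ and $J_2=(d,y)$ both contain sites, and put $w_i=2\max(\tau(J_i),t)$. By time reversal, \eqref{eq:seal} is symmetric under exchanging left and right, so we may assume $w_1\ge w_2$.

Let $X_1$ be the set of space-time points reached from $J_1\times\{0\}$ by paths in $J_1$, and let $\sigma_1$ be the supremum of the times at which $X_1$ contains $m$. For a time $u$, let $X_2$ be the set of points from which paths in $J_2$ reach $J_2\times\{u\}$, and let $\sigma_2$ be the infimum of the times at which $X_2$ contains $m+1$.

With probability at least $\frac12$, the set $X_2$ has duration at most $w_2$. So there is a deterministic $r\in[0,w_2]$ such that, with probability at least $t/(6w_2)$, this happens and $u-\sigma_2\in[r,r+t/2]$. The marks in $J_2$ are independent of $X_1$, so we may take $u=\sigma_1+r+t$. Then, with probability at least $t/(12w_2)$, each $X_i$ has duration at most $w_i$ and $\sigma_2-\sigma_1\in[t/2,t]$.

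On this event, let $\pi$ be a vertical crossing of $(x,y)$ during $[-w_1,3w_1]$. If $\pi$ were in $X_1$ at some time $s\ge\sigma_1$, it could never leave $X_1$, since it can leave $J_1$ only from $m$. As $X_1$ ends by time $w_1$, the path $\pi$ avoids $X_1$ from time $\sigma_1$ on.

It follows that $\pi(\sigma_1)>d$. Indeed, suppose that $\pi(\sigma_1)<d$. Either $\pi$ stays in $J_1$ during $[0,\sigma_1]$, or after its last entry into $J_1$ it meets the path in $X_1$ that leads to $m$ at time $\sigma_1-$. In both cases $\pi$ is in $X_1$ at time $\sigma_1$. Symmetrically, $\pi$ avoids $X_2$ up to time $\sigma_2$, and $\pi(\sigma_2)<d$.

So during $[\sigma_1,\sigma_2]$ the path $\pi$ goes from the right of $d$ to the left of $d$ while avoiding $X_1\cup X_2$. These sets are found by exploring only marks that touch them. Replacing those marks by independent ones yields a configuration with the original law, independent of $(X_1,X_2)$, in which this piece of $\pi$ is still an infection path. By \eqref{eq:seal}, the conditional probability that there is no such $\pi$ is at least $q$. Now \eqref{eq:tails} gives $\tau(x,y)\le48w_1w_2/(qt)$, which is the claim.

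Every site satisfies \eqref{eq:active}, and every edge satisfies \eqref{eq:seal}, with $t=1$ and $q=c$. For a point $z$ of the other type, cut at $z\pm\frac12$ and use \eqref{eq:apriori}. This proves the second assertion of the lemma.

\emph{Step 3: intervals that are hard to cross and easy to empty.} Let $A=1000L$ and $t\ge1$. Let $a<b$ be sites with $b-a\le L$, $\tau(a,b)\le t/A$ and $\kappa(a,b)\ge At$. We show that some edge in $(a,b)$ satisfies \eqref{eq:seal} with $q=\frac12$.

Let $z$ be the rightmost site in $[a,b]$ with $\P((z,0)\to\{a\}\times[0,t])\ge1/(8L)$. By \eqref{eq:reach}, $\kappa(z,b)\ge30t$, and in particular $z<b$. Put $d=z+\frac12$. A path that violates \eqref{eq:seal} does one of three things. It may contain a horizontal crossing of $(z,b)$, which has probability at most $\frac1{30}$. It may start in $(z,b)$ and visit $a$, which has probability at most $\frac18$. Or it may be a vertical crossing of $(a,b)$, which has probability at most $2/A$. These sum to less than $\frac12$.

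\emph{Step 4: cuts for $U$.} Let $B(J)\ge\gamma$ and $D=4e_0+2\log A$. If $\gamma\le D(1+\log_2L)$, any edge of $J$ will do, since it is a $0$-cut. Otherwise, among the intervals $(a,b)\subset J$ with integer endpoints, choose one that maximizes
\[\min(B(a,b),\gamma)-D\log_2(b-a).\]
Put $g=\min(B(a,b),\gamma)-D$. Then $\gamma-D(1+\log_2L)\le g<\gamma$. By maximality, each subinterval of $(a,b)$ with integer endpoints and at most half its length has $B\le g$.

Consider the sites in $(a,b)$ that are $g$-cuts for $B$ with error $e_0$. Let $z_-$ be the last one that is at most $(a+b)/2$, or $a$ if there is none. Define $z_+$ symmetrically. Cutting at $z_\pm$ gives $B(z_-,z_+)\ge g+D-2e_0$, while Step 1 gives $U(z_-,z_+)<g$. So Step 3 applies to $(z_-,z_+)$ with $\log t=g+D/2$. By Step 2 we obtain a $(g+D/2)$-cut for $U$ with error $C$. It is a $\gamma$-cut with error $C\log^2L$.
\end{proof}

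Finally, we quote Talagrand's inequality \cite[Theorem 1.5]{T94}. Let $f$ be a real function of finitely many independent Bernoulli$(p)$ variables, and let $\Delta_if$ be $f$ minus its average over the $i$th variable. Then, with a universal constant $C$,
\begin{equation}\label{eq:tal}
\Var f\le C\log\frac2{p(1-p)}\sum_i\frac{\|\Delta_if\|_2^2}{\log(e\|\Delta_if\|_2/\|\Delta_if\|_1)}.
\end{equation}
We also use the Mecke and Russo formulas for Poisson processes \cite{LP17}.

\section{Proof of Theorem \ref{thm:pot}}

\subsection{Construction of $S$}
For $\gamma>0$, let $\cF_\gamma(J)$ be the maximum of $\sum_iF_\gamma(J_i)$ over families of disjoint subintervals of $J$. This defines $\cU_\gamma$ and $\cB_\gamma$, and likewise $\cG_\gamma$. Put
\[
\Phi_\gamma=\cU_\gamma-\cB_\gamma,\qquad\Psi(J)=\Phi_{|J|^{3/4}}(J).
\]
Define $S(0)=0$, $S(x)=\Psi(0,x)$ and $S(-x)=-\Psi(-x,0)$ for integers $x>0$, and interpolate linearly. The proof has two parts.
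\begin{itemize}
\item Intervals with $U>\gamma$ and intervals with $B>\gamma$ essentially alternate. Hence $\cU_\gamma$ and $\cB_\gamma$ decrease in $\gamma$ at nearly the same speed, and $\Phi_\gamma$ hardly depends on $\gamma$. This gives (a) and (b).
\item By Lemma \ref{lem:power}, raising $\lambda$ increases $\Phi_\gamma$ by a fixed fraction of $\cU_\gamma+\cB_\gamma$. This is useless if $U$ and $B$ are both of logarithmic size. A sharp threshold estimate shows that they cannot remain so small over a range of $\lambda$, and (c) follows.
\end{itemize}

The function $\cF_\gamma$ is superadditive in $J$ and at most $C|J|$. By the last assertion of Lemma \ref{lem:cut}, splitting $J$ at any point loses at most $\gamma+C$. Therefore
\begin{equation}\label{eq:addphi}
|\Phi_\gamma(x,y)-\Phi_\gamma(x,z)-\Phi_\gamma(z,y)|\le\gamma+C\qquad(x\le z\le y).
\end{equation}
Let $N_\gamma(J)$ be one plus the largest number of disjoint subintervals of $J$ on which $\max(U,B)\ge\gamma$. Then
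\begin{equation}\label{eq:N}
N_\gamma(J)\le1+C|J|/\gamma,\qquad0\le\cF_\gamma(J)-\cF_{\gamma+\Delta}(J)\le N_\gamma(J)\Delta\quad(\Delta\ge0).
\end{equation}

\subsection{Proof of (a) and (b)}
Fix $L\ge2$ and consider intervals of length at most $L$. Choose $\eps=C\log^2L$ larger than the errors in Lemmas \ref{lem:merge}, \ref{lem:power} and \ref{lem:cut}. From now on, a cut means a cut with error $\eps$.

\begin{lemma}\label{lem:normal}
Let $\gamma>0$ and $N\ge N_\gamma(J)$. There are fewer than $N$ disjoint subintervals $H_j$ of $J$ such that $F(H_j)>\gamma>G(H_j)$ and $\sum_jF_\gamma(H_j)\ge\cF_\gamma(J)-3N\eps$.
\end{lemma}

\begin{proof}
Take an optimal family in which each member has $F>\gamma$. Subdivide each member $(x,y)$ as follows. The candidates are $y$ and the $\gamma$-cuts for $F$ in $(x,y)$. Put $z_0=x$. Given $z_j<y$, let $z_{j+1}$ be the largest candidate $z>z_j$ with $F(z_j,z)\le\gamma$. If there is none, let it be the smallest candidate $z>z_j$.

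Any two consecutive pieces together have $F>\gamma$, so there are at most $3N$ pieces in all. The subdivision therefore loses at most $3N\eps$. A piece with $F>\gamma$ contains no $\gamma$-cut for $F$, so it has $G<\gamma$ by Lemma \ref{lem:cut}. Keep these pieces.
\end{proof}

Call $J=(x,y)$ \emph{$\gamma$-tight} if $G(J)\ge\gamma$ and every $\gamma$-cut $z\in J$ for $G$ has $G(x,z)\ge\gamma$ and $G(z,y)\ge\gamma$. Put $\chi(\gamma)=-1$ if $J$ is $\gamma$-tight. Otherwise put $\chi(\gamma)=0$ if $F(J)\le\gamma$, and $\chi(\gamma)=1$ if $F(J)>\gamma$.

\begin{lemma}\label{lem:slope}
Let $\gamma_0,\Delta>0$, $\gamma_k=\gamma_0+k\Delta$ and $N\ge N_{\gamma_0}(J)$. Write $D_J(\gamma)=\cF_\gamma(J)-\cG_\gamma(J)$. For every $r\ge0$,
\[
D_J(\gamma_0)-D_J(\gamma_r)\le\Delta\sum_{k=1}^r\chi(\gamma_k)+N\Delta+7Nr\eps.
\]
\end{lemma}

\begin{proof}
Fix $\gamma=\gamma_k$ with $k\ge1$. List the intervals $H_j$ of Lemma \ref{lem:normal} from left to right. Each contains a $\gamma$-cut $p_j$ for $G$. Divide the indices into consecutive groups: a group that begins at $j$ contains all $j'\ge j$ with $G(p_j,p_{j'})<\gamma$. Let $m<N$ be the number of groups.

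Let $H$ be the convex hull of the intervals in one group. Cutting at the first and last points $p_j$ of the group gives $G(H)\le\gamma+2\eps$. By repeated use of Lemma \ref{lem:merge}, $F(H)-\gamma$ is at least the sum of $F_\gamma(H_j)-3\eps$ over the group. The $m$ hulls are disjoint, so
\begin{equation}\label{eq:slope1}
\cF_\gamma(J)-\cF_{\gamma+\Delta}(J)\le m\Delta+6N\eps.
\end{equation}

Now split $J$ at the first point $p_j$ of each group. This lowers $\cG_\gamma$ by at most $N\eps$ in total. The inner pieces have $G\ge\gamma$ by construction. If $J$ is $\gamma$-tight, all $m+1$ pieces do. If $F(J)\le\gamma$, then $m=0$. So in all cases at least $m-\chi(\gamma)$ pieces have $G\ge\gamma$, and on each of these $\cG_{\gamma-\Delta}\ge\cG_\gamma+\Delta$. By superadditivity,
\begin{equation}\label{eq:slope2}
\cG_{\gamma-\Delta}(J)-\cG_\gamma(J)\ge(m-\chi(\gamma))\Delta-N\eps.
\end{equation}
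Eliminate $m$ between \eqref{eq:slope1} and \eqref{eq:slope2}, sum over $k=1,\dots,r$, and use \eqref{eq:N}.
\end{proof}

Apply Lemma \ref{lem:slope} with $\Delta=\sqrt{\eps\gamma}$ and both choices of $(F,G)$. Together with \eqref{eq:N}, this gives
\begin{equation}\label{eq:double}
|\Phi_{\gamma'}(J)-\Phi_\gamma(J)|\le\gamma+CN_\gamma(J)\sqrt{\eps\gamma}\qquad(\gamma\le\gamma'\le2\gamma).
\end{equation}
Summing over dyadic levels,
\begin{equation}\label{eq:levels}
|\Phi_{\gamma'}(J)-\Phi_\gamma(J)|\le CL^{3/4}+C|J|\gamma^{-1/2}\log L\qquad(\gamma\le\gamma'\le L^{3/4}).
\end{equation}
In particular $|\Psi(J)-\Phi_{L^{3/4}}(J)|\le CL^{4/5}$. With \eqref{eq:addphi} we obtain
\begin{equation}\label{eq:addpsi}
|\Psi(x,y)-\Psi(x,z)-\Psi(z,y)|\le C(y-x)^{4/5}\qquad(x\le z\le y).
\end{equation}
Consequently, for $-n\le x\le y\le n$ we have $S(y)-S(x)=\Psi(x,y)+O(n^{4/5})$, and
\begin{equation}\label{eq:lip}
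|S(x)|\le C|x|,\qquad|S(y)-S(x)|\le C(y-x)+Cn^{4/5}.
\end{equation}

To prove (a), take $L=2n$, $\gamma_0=L^{3/4}$, $\Delta=L^{1/2}$ and $N=\lceil CL^{1/4}\rceil$. Choose $r\le CL^{1/2}$ so that $U(J),B(J)\le\gamma_r$. Then $N\Delta+7Nr\eps\le CL^{4/5}$. It suffices to show, for both choices of $(F,G)$, that
\begin{align}
D_{J'}(\gamma_0)&\le F(J)+CL^{4/5}\quad\text{for every }J'\subset J,\label{eq:upper}\\
D_{J'}(\gamma_0)&\le-G(J)+CL^{4/5}\quad\text{for some }J'\subset J.\label{eq:lower}
\end{align}
The first bound follows at once from Lemma \ref{lem:slope}.

For the second, put $\gamma^*=G(J)-4N\eps$ and $\gamma^{**}=\gamma^*-5N\eps$. If $\gamma^{**}<\gamma_0$, take $J'$ empty. Otherwise $\cG_{\gamma^*}(J)\ge4N\eps$, so Lemma \ref{lem:normal} provides $(x,y)\subset J$ with $G(x,y)>\gamma^*>F(x,y)$.

Call $z\in(x,y)$ \emph{removable} if, for some $\gamma\in[\gamma_0,\gamma^{**}]$, it is a $\gamma$-cut for $G$ and $G(x,z)<\gamma$. Replace $x$ by the largest removable point, and repeat until there is none. By maximality, any two consecutive steps delete an interval with $G\ge\gamma_0$. So there are fewer than $2N$ steps. Each lowers $G(x,y)$ by at most $\eps$, because $G(x,y)$ stays above $\gamma^{**}+\eps$.

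Now do the same at the right end. The resulting interval $J'$ is $\gamma$-tight for all $\gamma\in[\gamma_0,\gamma^{**}]$, and $F(J')<\gamma^*$. Thus $\chi=-1$ on $[\gamma_0,\gamma^{**}]$ and $\chi\le0$ on $[\gamma^*,\infty)$. Lemma \ref{lem:slope} gives \eqref{eq:lower}, and (a) is proved.

For (b), split $(x,y)$ into consecutive blocks $(z,z+\ell)$ and two end pieces of length less than $\ell$. Apply \eqref{eq:addpsi} repeatedly, each time halving the number of blocks. The errors form a geometric series, so
\begin{equation}\label{eq:blocks}
\Big|\Psi(x,y)-\sum_{\text{blocks}}\Psi(z,z+\ell)\Big|\le C\big((y-x)\ell^{-1/5}+\ell\big).
\end{equation}
Averaging over the $\ell$ possible positions of the blocks gives (b) with $\phi_\ell=\Psi(0,\ell)/\ell$. This function is continuous because mean hitting times of finite Markov chains are continuous in the rates.

\subsection{A sharp threshold estimate}
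Let $\P_h$ be the law obtained by multiplying all infection rates by $e^h$ and all recovery rates by $e^{-h}$. Up to a time change by the factor $e^h$, this is the process with rate $\lambda e^{2h}$.

\begin{lemma}\label{lem:sharp}
Let $-1\le h_0<h_1\le1$. There is $c>0$, depending also on $h_1-h_0$, such that the following holds for large $t$ and $|J|\le t^2$. For each of the families $E_s=\{T_J>s\}$ and $E_s=\{R_J\le s\}$, there is $s\in[t,2t]$ such that
\[
\P_{h_0}(E_s)\le e^{-\varphi}\quad\text{or}\quad\P_{h_1}(E_s)\ge1-e^{-\varphi},\qquad\text{where }\varphi=\frac{c\log t}{\log\log t}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\log t$ and $u=\sqrt t$, and let $X$ be $T_J$ or $R_J$. By Fubini's theorem and Markov's inequality, we can fix $s\in[t,2t]$ such that
\begin{equation}\label{eq:flat}
\P_h(|X-s|\le u)\le4t^{-1/2}
\end{equation}
for a set of $h$ covering at least half of $[h_0,h_1]$. Write $E=E_s$. A mark is \emph{pivotal} if deleting it changes $\mathbf 1_E$. Let $\cI$ be the expected number of pivotal marks, so that $\frac{d}{dh}\P_h(E)=\cI$. We will show that, whenever \eqref{eq:flat} holds,
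\begin{equation}\label{eq:var}
\P_h(E)(1-\P_h(E))\le C\,\frac{\log\gamma}\gamma\,\cI+\frac1t.
\end{equation}
This suffices. If $\P_h(E)$ stayed in $(e^{-\varphi},1-e^{-\varphi})$, then its log-odds would increase by at least $c'\gamma/\log\gamma$ between $h_0$ and $h_1$. For small $c$ this exceeds $2\varphi$, a contradiction.

In proving \eqref{eq:var} we may assume $\cI\le\gamma$. Divide the time axis of each Poisson process into \emph{slots} of intensity mass $\zeta=\gamma^{-12}$. Slots have length at most $\zeta'=C\zeta$. Let $\cI_\sigma$ be the expected number of pivotal marks in the slot $\sigma$.

\emph{Step 1: every slot has small influence.} For $r\in[0,u]$, let $E^r$ be the event $E$ translated to the time window $[-r,s-r]$. This window contains $[0,s-u]$ and is contained in $[-u,s]$. So $E\triangle E^r$ has probability at most $4t^{-1/2}$, by \eqref{eq:flat}.

A mark that is pivotal for $E$ is pivotal for $E^r$, unless the configuration with or without that mark lies in $E\triangle E^r$. By the Cauchy--Schwarz inequality and the Mecke formula, $\cI_\sigma\le\cI_{\sigma+r}+Ct^{-1/4}$, where $\sigma+r$ is the translated slot. Averaging over $r$ gives
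\[\cI_\sigma\le\cI/u+Ct^{-1/4}\le t^{-1/5}.\]

\emph{Step 2: the occupation of the slots.} Let $Z$ record which slots are nonempty, and put $f=\P_h(E\mid Z)$. If the intensity in $\sigma$ is scaled by a factor in $[0,1]$, the new law has density at most $e^\zeta$. So the Russo formula gives, for every event $H$ that does not depend on the marks in $\sigma$,
\begin{equation}\label{eq:empty}
\P_h(H,\ \text{emptying }\sigma\text{ changes }\mathbf 1_E)\le e^\zeta\,\E_h[\#\{\text{pivotal marks in }\sigma\};H].
\end{equation}
By monotonicity it follows that $y_\sigma=\|\Delta_\sigma f\|_1\le C\cI_\sigma\le Ct^{-1/5}$. Also $\|\Delta_\sigma f\|_2^2\le y_\sigma$. Distinguishing whether or not $\|\Delta_\sigma f\|_2^2\le y_\sigma^{3/2}$, we see that the corresponding term of \eqref{eq:tal} is at most $Cy_\sigma/\gamma$. Hence
\[\Var f\le C\cI\log\gamma/\gamma.\]

\emph{Step 3: the positions within the slots.} Two marks are \emph{adjacent} if they involve a common site. The event $E$ is determined by the marks in $[0,s]$ and the relative order of adjacent ones. Call a slot \emph{crowded} if its time interval contains $s$, or contains an adjacent mark of another Poisson process. If $\sigma$ is not crowded, then $E$ depends on it only through whether it is empty.

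Call a mark \emph{close} if it lies within time $\zeta'$ of $s$ or of an adjacent mark in $[0,s]$. The Efron--Stein inequality, applied conditionally on $Z$, and \eqref{eq:empty} give
\[\E_h\Var(\mathbf 1_E\mid Z)\le e^\zeta\,\E_h\#\{\text{close pivotal marks}\}.\]
It remains to bound the right side by $C\gamma^{-2}\cI+1/t$.

A \emph{chain} is a sequence of marks with increasing times in which consecutive marks are adjacent. Call a configuration \emph{good} if no chain of $\lfloor\gamma^2\rfloor$ marks fits in a time interval of length $5$. The expected number of chains of $m$ marks that start at a given site and fit in a given bounded time interval is at most $C^m/m!$. So a configuration is good with probability at least $1-t^{-20}$. By the Cauchy--Schwarz inequality, the other configurations contribute at most $1/(2t)$.

Fix integers $x,k$ and consider the marks in the cell $[x,x+1)\times[k,k+1)$. Let $Q$ consist of the marks within distance $\gamma^2+3$ of $x$ with times in $[k-2,k+3]\cap[0,s]$. Condition on the marks outside $Q$, on the labelled marks of each Poisson process in $Q$ without their times, and on the order of all adjacent pairs. The times of the $n$ marks in $Q$ are then uniform on a convex polytope $\mathcal P\subset\mathbb R^n$. The set of pivotal marks is constant on $\mathcal P$.

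Suppose that $\mathcal P$ contains a good configuration in which a given mark of the cell is within $\zeta'$ of a given adjacent mark. Then $n\le C\gamma^4$. Let $g\ge0$ be the time gap between the two marks, which is an affine function on $\mathcal P$. Let $t'$ be the time of the later mark. Take all marks on chains starting from it that occur before $t'+1$, and move them to time $t'+1$. They all lie in $Q$, and no order is reversed. If $t'+1>s$, move instead the chains ending at the earlier mark backwards in the same way.

This produces a point $w$ in the closure of $\mathcal P$ with $g(w)\ge1$. The set $(1-\zeta')\mathcal P+\zeta'w$ lies in that closure and in $\{g\ge\zeta'\}$. So $g<\zeta'$ has conditional probability at most $1-(1-\zeta')^n\le n\zeta'$. The same argument applies to the gap between a mark and $s$.

Each mark has at most $n$ such gaps, and it belongs to $Q$ for at most $C\gamma^2$ cells. So good configurations contribute at most $C\gamma^{10}\zeta'\cI\le C\gamma^{-2}\cI$. Together with Step 2, this proves \eqref{eq:var}.
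\end{proof}

Fix $\lambda_0$ and $\lambda_1=\lambda_0+\eta$, and indicate the rate by a superscript. Put
\[\Gamma(J)=\max\big(U^{\lambda_1}(J),B^{\lambda_0}(J)\big).\]

\begin{lemma}\label{lem:growth}
If $|J|$ is large, then $\Gamma(J)\ge\exp(c\sqrt{\log|J|})$.
\end{lemma}

\begin{proof}
Work at the rate $\lambda=(\lambda_0+\lambda_1)/2$, and fix $h\in(0,1]$ with $\lambda_0\le\lambda e^{-2h}$ and $\lambda e^{2h}\le\lambda_1$. Put $t=\max(\tau(J),\kappa(J))$ and $\gamma=\log t$. By \eqref{eq:apriori}, $t\ge c|J|$. We first show that
\begin{equation}\label{eq:gain}
\Gamma(J)\ge\gamma+c\gamma/\log\gamma.
\end{equation}

Suppose that $\P(T_J>t/16)\le\frac12$. By \eqref{eq:tails}, $\tau(J)\le t/8$, so $\kappa(J)=t$ and $\P(R_J\le t/2)\le\frac12$. Lemma \ref{lem:sharp} shows that $\P_{-h}(T_J>t/8)$ and $\P_{-h}(R_J\le t/4)$ are at most $e^{-c\gamma/\log\gamma}$. Lemma \ref{lem:glue} then gives \eqref{eq:gain}.

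Suppose now that $\P(T_J>t/16)>\frac12$. We claim that $\P(T_J>16t)\ge c$. Measure time in units of $t/96$. Since $\P(R_J\le2t)\ge\frac12$, there is an integer $0\le j<192$ such that, with probability at least $c$, some sweep starts during $[0,1]$ and ends during $[j,j+1]$. By time reversal this holds in both directions. If $j\le2$, we combine sweeps during windows of length $3$ with vertical crossings during windows of length $6$, using (P) and the FKG inequality.

If $j\ge3$, we use a zigzag, as in \cite{D84}. Take sweeps in alternating directions, the $k$th in the above time windows shifted by $k(j-1)$. Each sweep starts from the side at which the previous one ends, and does so before the previous one arrives there. So consecutive sweeps meet, and the meeting times increase because $j\ge3$. The FKG inequality proves the claim.

Lemma \ref{lem:sharp} now shows that $\P_h(T_J\le8t)$ and $\P_h(R_J>4t)$ are at most $e^{-c\gamma/\log\gamma}$. Again Lemma \ref{lem:glue} gives \eqref{eq:gain}.

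By \eqref{eq:gain} and monotonicity, both $B^{\lambda_1}(J)$ and $U^{\lambda_0}(J)$ are at most $\Gamma-c\Gamma/\log\Gamma$, where $\Gamma=\Gamma(J)$. Let $m(n)$ be the infimum of $\Gamma(J)$ over all environments and all $J$ with $|J|\ge n$. It tends to infinity by \eqref{eq:apriori}. If $|J|\ge3n$, then $J$ contains two disjoint intervals that both have $U^{\lambda_1}\ge m(n)$, or both have $B^{\lambda_0}\ge m(n)$. Lemma \ref{lem:merge} gives
\[\Gamma\ge2m(n)-\Gamma+c\Gamma/\log\Gamma-C\log\Gamma.\]
So $m(3n)\ge m(n)(1+c/\log m(n))$ for large $n$. Thus $\log^2m(3n)\ge\log^2m(n)+c$, and the lemma follows.
\end{proof}

\subsection{Proof of (c)}
For an interval $J$ of large length $L$, put $\ell=\log L$ and
\[
g_\gamma=\Phi^{\lambda_1}_\gamma(J)-\Phi^{\lambda_0}_\gamma(J),\qquad V_\gamma=\cU^{\lambda_1}_\gamma(J)+\cB^{\lambda_0}_\gamma(J).
\]
Let $\bar N_\gamma$ be one plus the largest number of disjoint subintervals with $\Gamma\ge\gamma$. It bounds $N_\gamma(J)$ at both rates. Applying Lemma \ref{lem:power} to the intervals of Lemma \ref{lem:normal}, we get
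\[
\cU_\gamma^{\lambda_1}\ge(1+\alpha)\cU_\gamma^{\lambda_0}-C\bar N_\gamma\eps,\qquad
\cB_\gamma^{\lambda_0}\ge(1+\alpha)\cB_\gamma^{\lambda_1}-C\bar N_\gamma\eps.
\]
Therefore
\begin{equation}\label{eq:gV}
g_\gamma\ge cV_\gamma-C\bar N_\gamma\eps.
\end{equation}

We claim that, for $\ell^9\le\gamma\le\ell^{11}$,
\begin{equation}\label{eq:step}
g_\gamma\ge c\ell^{20},\qquad g_{2\gamma}\ge(1-C\ell^{-2})g_\gamma.
\end{equation}
By Lemma \ref{lem:growth}, $V_\gamma\ge\Gamma(J)-\gamma\ge\ell^{20}$. Also $V_{\gamma/2}\le CL$. So, with $\Delta=\gamma/(4\ell)$, the pigeonhole principle gives $\gamma'\in[\gamma/2,\gamma]$ with $V_{\gamma'-\Delta}\le eV_{\gamma'}$. Then
\[
\bar N_\gamma\le\bar N_{\gamma'}\le1+V_{\gamma'-\Delta}/\Delta\le C\ell V_{\gamma'}/\gamma,\qquad\text{so that}\qquad\bar N_{\gamma'}\sqrt{\eps\gamma}\le C\ell^{-2}V_{\gamma'}.
\]
By \eqref{eq:gV} at level $\gamma'$ and by \eqref{eq:double}, $g_\gamma\ge cV_{\gamma'}\ge c\ell^{20}$. Hence $\gamma+\bar N_\gamma\sqrt{\eps\gamma}\le C\ell^{-2}g_\gamma$, and a second use of \eqref{eq:double} proves \eqref{eq:step}.

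Let $L_k=2^{2^k}$ and $\gamma_k=\log^{10}L_k$. Let $v_k$ be the infimum of $g_{\gamma_k}/L_k$ over all environments, all $\lambda_0$, and all intervals of length $L_k$ with integer endpoints. By \eqref{eq:step}, $v_kL_k\ge c\log^{20}L_k$ for large $k$.

Split an interval of length $L_{k+1}=L_k^2$ into $L_k$ intervals of length $L_k$. By \eqref{eq:addphi}, it has
\[g_{\gamma_k}\ge L_{k+1}v_k-CL_k\gamma_k\ge(1-C4^{-k})L_{k+1}v_k.\]
Since $\gamma_{k+1}=2^{10}\gamma_k$, ten applications of \eqref{eq:step} give $v_{k+1}\ge(1-C4^{-k})v_k$. So there is $v>0$ with $v_k\ge3v$ for all large $k$.

By \eqref{eq:levels}, $\Psi^{\lambda_1}-\Psi^{\lambda_0}\ge2vL_k$ on every such interval of length $L_k$, if $k$ is large. Apply \eqref{eq:blocks} at both rates, with blocks of length $L_k$ for one large $k$. This gives $\Psi^{\lambda_1}(x,y)-\Psi^{\lambda_0}(x,y)\ge v(y-x)-C$, and (c) follows. \qed

\section{Proofs of Theorems \ref{thm:formula} and \ref{thm:stable} and Corollary \ref{cor:erg}}\label{sec:crit}

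\subsection{Criteria for survival}
Intervals may now have real endpoints. By \eqref{eq:lip}, rounding them costs only $O(n^{4/5})$ inside $[-n,n]$. Put $Y=M_-+M_+$ and
\[e(n)=\sup\{\gamma-Y(\gamma):\gamma\ge0,\ [a_\gamma,b_\gamma]\subset[-n,n]\}.\]
We say that $S$ is \emph{balanced} if $e(n)=o(n)$. By \eqref{eq:lip}, this holds if $\rho\ge1$.

\begin{lemma}\label{lem:nec}
If the process survives, then $S$ is balanced.
\end{lemma}

\begin{proof}
Let $p>0$ be the survival probability from the origin. For integers $x<0<y$, an infection that lasts until time $t$ either contains a vertical crossing of $(x,y)$ or reaches $x$ or $y$. By \eqref{eq:reach},
\[
p\le\frac{\tau(x,y)}t+\frac{4(\kappa(x,0)+\kappa(0,y)+t)}{\kappa(x,y)}.
\]
Let $m=\max(U(x,y),B(x,0),B(0,y))$ and $\log t=(m+B(x,y))/2$. We obtain $B(x,y)\le m+C_p$, where $C_p$ depends only on $p$.

Now suppose that $[a_\gamma,b_\gamma]\subset[-n,n]$ and $Y(\gamma)<\gamma$. Let $y\le b_\gamma$ be the first positive point where $S=M_+(\gamma)-\gamma$. Let $x\ge a_\gamma$ be the largest negative point where $S=\gamma-M_-(\gamma)$. On each of $[x,0]$ and $[0,y]$, the oscillation of $S$ is at most $\gamma$. A rise across the origin within $[x,y]$ is at most $Y(\gamma)<\gamma$. On the other hand, $S(x)-S(y)=2\gamma-Y(\gamma)$. Theorem \ref{thm:pot}(a) and the previous bound give $\gamma-Y(\gamma)\le Cn^{4/5}+C_p$.
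\end{proof}

For a closed interval $I\ni0$, let $\rise_0S(I)$ be the maximum of $S(y)-S(x)$ over $x\le0\le y$ in $I$.

\begin{lemma}\label{lem:chain}
Suppose that $S=S_{\lambda,\omega}$ is balanced, and let $S'=S_{\lambda+\eta,\omega}$. There are increasing closed intervals $I_n$ with $0\in I_n\subset[-n,n]$ such that, for all sufficiently large $n$,
\begin{equation}\label{eq:chain}
\rise_0S'(I_n)\ge\fall S'(I_{n+1})+c_\eta n.
\end{equation}
The constant $c_\eta>0$ does not depend on $\omega$. If $\rho^+(\lambda)\ge1$, the same holds with $I_n=[0,n]$.
\end{lemma}

\begin{proof}
Let $\gamma_n=\min(\fall S([-n,0]),\fall S([0,n]))$. Let $I_n=[x_n,y_n]$ be the largest interval around $0$ in $[-n,n]$ such that $S$ falls by at most $\gamma_n$ on each of $[x_n,0]$ and $[0,y_n]$. These intervals increase, $|I_n|\ge n$, and $\gamma_{n+1}=\gamma_n+o(n)$. Also $[a_\gamma,b_\gamma]\subset I_n$ for all $\gamma\le\gamma_n$. We claim that
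\begin{equation}\label{eq:In}
\rise_0S(I_n)\ge\gamma_n-o(n),\qquad\fall S(I_n)\le\gamma_n+o(n).
\end{equation}
The first bound holds because $\rise_0S(I_n)\ge Y(\gamma_n)$. For the second, take $x\le0\le y$ in $I_n$. Put $\gamma'=\max_{[0,y]}S-S(y)$ and $\gamma''=S(x)-\min_{[x,0]}S$, both at most $\gamma_n$. Since $b_{\gamma'}\le y$, we have $-S(y)\le\gamma'-M_+(\gamma')$. Likewise $S(x)\le\gamma''-M_-(\gamma'')$. Hence
\[S(x)-S(y)\le\gamma'+\gamma''-Y(\min(\gamma',\gamma''))\le\gamma_n+e(n).\]
If $\rho^+(\lambda)\ge1$, then \eqref{eq:In} holds directly for $I_n=[0,n]$ and $\gamma_n=\fall S([0,n])$.

By \eqref{eq:lip}, a fall of $S$ by $r$ requires a distance at least $r/C-o(n)$. So Theorem \ref{thm:pot}(c) gives a constant $w\in(0,1]$, independent of $\omega$, with
\[\fall S'(I_{n+1})\le(1-w)\gamma_n+o(n).\]
Theorem \ref{thm:pot}(c) also gives $\rise_0S'(I_n)\ge\gamma_n-o(n)$ and $S'(y_n)-S'(x_n)\ge vn-\gamma_n-o(n)$. Combine these two lower bounds with weights $1-w/2$ and $w/2$. The result is $\rise_0S'(I_n)\ge(1-w)\gamma_n+wvn/2-o(n)$.
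\end{proof}

\begin{lemma}\label{lem:suff}
Let $I_n\subset[-n,n]$ be increasing intervals. Suppose that, for some $c>0$, we have $\rise S(I_n)\ge\fall S(I_{n+1})+cn$ for all sufficiently large $n$. Then the process survives inside the union of their interiors.
\end{lemma}

\begin{proof}
Replace the intervals by their interiors. By Theorem \ref{thm:pot}(a), eventually $U(I_n)\ge B(I_{n+1})+3c'n$, with $c'=c/4$. Put $t_n=\exp(B(I_n)+c'n)$. The probabilities $\P(R_{I_n}>t_n)$ and $\P(T_{I_n}\le t_{n+1})$ are summable.

So for some $n_0$ the following holds with positive probability. For all $n\ge n_0$, the interval $I_n$ is swept in both directions during $[0,t_n]$ and has a vertical crossing during $[0,t_{n+1}]$. By (P) and induction, the infection started from $I_{n_0}$ is then alive at every time $t_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
If $\rho(\lambda)\ge1$, then $S$ is balanced. By Lemmas \ref{lem:chain} and \ref{lem:suff}, the process survives at every larger rate, so $\lambda\ge\lambda_c$.

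Conversely, let $\lambda>\lambda_c$. Apply Lemmas \ref{lem:nec} and \ref{lem:chain} at a rate between $\lambda_c$ and $\lambda$. This gives \eqref{eq:chain} with $S'=S_{\lambda,\omega}$, and we compute $Y$ for this potential. Given a large $\gamma$, let $n$ be the largest index with $\fall S'(I_n)<\gamma$. If there is no largest index, then $Y(\gamma)=\infty$. Otherwise $I_n\subset[a_\gamma,b_\gamma]$ and $\gamma\le\fall S'(I_{n+1})\le Cn$. So $Y(\gamma)\ge\gamma+c_\eta n\ge(1+c)\gamma$, and $\rho(\lambda)>1$.

For the right half-line, the last sentence of Lemma \ref{lem:chain} shows in the same way that $\rho^+(\lambda)\ge1$ implies $\lambda\ge\lambda_c^+$. Now let $\lambda>\lambda_c^+$. Enlarging $K$, replace the environment on $(-\infty,0]$ by a homogeneous one in which the infection rate is at most a quarter of the recovery rate. The new environment has critical rate at most $\lambda_c^+$, so it has $\rho(\lambda)>1$.

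Comparison with a subcritical branching process gives $U(-n,0)=o(n)$ and $B(-n,0)\ge cn$ there. By Theorem \ref{thm:pot}(a), $|a_\gamma|=O(\gamma)$ and $M_-(\gamma)=o(\gamma)$. Since $M_+$ is unchanged, $\rho^+(\lambda)>1$. The left half-line is symmetric. \qed

\subsection{Proof of Theorem \ref{thm:stable}}
Fix $\eta>0$, put $\lambda=\lambda_c(\omega)+2\eta$, and let $S'=S_{\lambda,\omega}$. By Lemmas \ref{lem:nec} and \ref{lem:chain}, $S'$ satisfies \eqref{eq:chain}. By Lemma \ref{lem:suff}, we have $\lambda_c(\tilde\omega)\le\lambda_c(\omega)+2\eta$ for every environment $\tilde\omega$ such that
\begin{equation}\label{eq:close}
\limsup_{n\to\infty}\frac1n\max_{|x|\le n}|S_{\lambda,\tilde\omega}(x)-S_{\lambda,\omega}(x)|\le c_\eta/5.
\end{equation}
In Theorem \ref{thm:pot}(b), choose $\ell$ large and then use the uniform continuity of $\phi_\ell$. It follows that \eqref{eq:close} holds whenever $d(\omega,\tilde\omega)$ is smaller than a constant depending only on $K$ and $\eta$. Exchanging the two environments proves (a).

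For (b), choose a finite vertex set $W$ of the modified graph whose complement consists of two unchanged half-lines, each joined to $W$ by one edge. A \emph{splice} is an environment obtained by joining these half-lines through finitely many sites and edges with arbitrary positive weights. By Theorem \ref{thm:pot}(b), with a larger $K$, the potential of a splice differs from that of $\omega$ by $o(|x|)$. So every splice has critical rate $\lambda_c(\omega)$, by \eqref{eq:close}. The modified graph contains a splice, and hence its critical rate is at most $\lambda_c(\omega)$.

For the reverse inequality, fix $\lambda$. We dominate the process by a splice in which $W$ is replaced by one site $o$. Call a period $[k,k+1)$ \emph{quiet} if during it every vertex of $W$ has a recovery mark and no arrow has an endpoint in $W$. An infinite infection path cannot visit $W$ during a quiet period. Let $p>0$ be the probability that a period is quiet. Give $o$ the recovery rate $-\log(1-p)$, and couple its marks so that they occur in exactly the quiet periods.

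Given that a period is not quiet, consider the arrows on the two edges leaving $W$. Their law has a density with respect to the original Poisson law. This density is constant on nonempty configurations, and is smaller by a factor $q\in(0,1)$ on the empty one. So their intensity, given their past within the period, is at most $1/q$ times the original one.

Whether or not the period is quiet, we can therefore enlarge these arrows to Poisson processes with $1/q$ times the original rates. The enlarged processes are independent of the recovery marks of $o$. Every infinite infection path of the modified graph now projects to one of this splice. So the modified process dies out when $\lambda<\lambda_c(\omega)$. \qed

\subsection{Proof of Corollary \ref{cor:erg}}
By Theorem \ref{thm:pot}(b) and the ergodic theorem, there is a constant $\mu(\lambda)$ such that almost surely $S(x)=\mu(\lambda)x+o(|x|)$. Moreover, $\mu(\lambda)$ differs from the mean of $\phi_\ell(\lambda,\omega)$ by at most $C\ell^{-1/5}$, uniformly in the law of $\omega$. So $\mu$ is jointly continuous in $\lambda$ and in the law. It is strictly increasing in $\lambda$ by Theorem \ref{thm:pot}(c), and the limits of $U$ and $B$ follow from Theorem \ref{thm:pot}(a).

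If $\mu(\lambda)>0$, then $\rho=\rho^\pm=\infty$. If $\mu(\lambda)<0$, then $\rho=\rho^\pm=0$. Theorem \ref{thm:formula}, applied at rational $\lambda$, identifies all three critical rates with the zero of $\mu$. This zero is continuous in the law because $\mu$ is continuous and strictly increasing. \qed

\end{document}
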